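\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\dfn}[1]{\textbf{#1}}
\newcommand{\Set}[2]{\left\{#1 \mathrel{} \middle| \mathrel{} #2 \right\}}
\newcommand{\umagdim}{\overline{\dim}_{\mathrm{Mag}}}
\newcommand{\lmagdim}{\underline{\dim}_{\mathrm{Mag}}}
\newcommand{\uboxdim}{\overline{\dim}_{\mathrm{Mink}}}
\newcommand{\lboxdim}{\underline{\dim}_{\mathrm{Mink}}}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

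\title[Magnitude, hyperplanes, and dimensions]{Magnitude, random
  hyperplanes, and dimensions in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Meckes proved that the upper and lower magnitude dimensions of a
  compact subset of Euclidean space are its upper and lower Minkowski
  dimensions, by way of Sobolev spaces and a deep comparison theorem
  for capacities.  This paper gives a short, self-contained proof
  which uses neither.  By cutting space with random hyperplanes, we
  show that the magnitude of a compact set in $\R^n$ is, up to factors
  depending only on $n$, the number of unit lattice cubes which it
  meets.  The same argument works in every finite-dimensional positive
  definite normed space.
\end{abstract}

\maketitle


\section{Introduction}

Leinster \cite{Leinster} associated to a metric space $A$ a number
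$\abs{A}$, its magnitude, which behaves like a count of the points of
$A$ that can be told apart at unit scale.  One therefore expects the
growth of $\abs{tA}$ as $t \to \infty$ to measure the dimension of
$A$, and Leinster and Willerton \cite{LW} found this to be so in
several examples.  In \cite[Corollary 7.4]{Meckes}, Meckes proved that
for every compact $A \subseteq \R^n$, the upper and lower growth
exponents of $\abs{tA}$ are the upper and lower Minkowski dimensions
of $A$.

The proof in \cite{Meckes} has three stages.  First, Fourier analysis
expresses magnitude as the value of an extremal problem in the Sobolev
space $H^{(n+1)/2}$.  Next, a deep theorem on the equivalence of two
capacities \cite[Corollary 3.3.4]{AdHe} shows that magnitude is
comparable to a second invariant, maximum diversity.  Finally, the
growth of maximum diversity is related to that of covering numbers.
The later accounts in \cite[Theorem 4.24]{LM} and \cite[Theorem
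6.5.9]{Leinster-book} describe the same route, and we know of no other
in the literature.  The difficulty which the theorem on capacities
overcomes is that magnitude is a supremum over \emph{signed} weights,
so that pointwise estimates of the kernel $e^{-\norm{a-b}}$ do not
bound it from above.

Here we replace all three stages by one observation.  If $\R^n$ is cut
by a Poisson number of random hyperplanes, then $e^{-\norm{a-b}}$ is
exactly the probability that $a$ and $b$ end up in the same cell.  The
quadratic form which defines magnitude is thus an average of sums of
squares, and signs cause no trouble: by the Cauchy--Schwarz
inequality, \emph{the magnitude of a finite set is at most the
  expected number of cells which it meets}.  The number of cells met,
in turn, is plainly subadditive.  Together with an easy lower bound,
this shows that $\abs{tA}$ is within constant factors of the number of
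cubes of mesh $1/t$ which meet $A$, and Meckes's theorem follows on
taking logarithms.

The probabilistic interpretation of the kernel is classical; see
\cite{Switzer} for the planar case and \cite{ScWe} for Poisson
hyperplanes in general.  It is also used, with related random
partitions, to approximate kernels in machine learning
\cite{Mondrian,OT}.  What appears to be new is its use to bound
magnitude by counting cells.  The closest earlier results are the
bounds in \cite{Meckes-IV,Meckes-HT} on the magnitude of a convex body
by its intrinsic volumes, and Pendyala's proof that magnitude is
continuous on finite sets \cite[Theorem 5.1]{Pendyala}.  Both start
from the representation \eqref{E:rho} of the norm, and the latter uses
our measure on half-spaces to build a feature map into a Fock space.
The fact that the $0$--$1$ matrix of a partition has magnitude equal
to its number of cells is noted, in the setting of ultrametric spaces,
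in \cite[Section 8]{Meckes}.  Our lower bound is a lattice version of
the packing argument in \cite[Theorem 7.1]{Meckes}.

\medskip

Section \ref{S:definitions} fixes the definitions.  Section
\ref{S:hyperplanes} constructs the random partition, and Section
\ref{S:dimension} uses it to prove the theorem.  Section
\ref{S:afterword}, on which the proof does not depend, extends the
theorem to other norms and recovers the two intermediate results of
\cite{Meckes} about maximum diversity.


\section{Magnitude and box counting}
\label{S:definitions}

All sets are assumed to be nonempty.  For a finitely supported
function $w : \R^n \to \R$, write $w(S) := \sum_{a \in S} w(a)$ and
\[
Q(w) := \sum_{a,b} e^{-\norm{a-b}} w(a) w(b).
\]
It is well known that $Q(w) > 0$ for $w \neq 0$; this will also drop
out of \eqref{E:squares} below.

\begin{defn} \label{D:magnitude}
  The \dfn{magnitude} of a compact set $A \subseteq \R^n$ is
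  \[
  \abs{A} := \sup \Set{\frac{w(A)^2}{Q(w)}}{w \neq 0 \text{ is
      supported on a finite subset of } A}.
  \]
\end{defn}

This is one of several equivalent standard definitions; see
\cite{Meckes-PD}.  For completeness we check that it agrees with
\cite[Definition 3.3]{Meckes}.  There one completes the finitely
supported functions on $A$ to a Hilbert space with squared norm $Q$,
and seeks an element $v$ whose inner product with each unit point mass
is $1$.  The magnitude is declared to be $Q(v)$, or $\infty$ if there
is no such $v$.  The condition on $v$ says precisely that it
represents the linear functional $w \mapsto w(A)$.  So by the Riesz
representation theorem, both definitions give the squared norm of this
functional.

The \dfn{upper} and \dfn{lower magnitude dimensions} of $A$ are
\[
\umagdim A := \limsup_{t \to \infty} \frac{\log \abs{tA}}{\log t},
\qquad
\lmagdim A := \liminf_{t \to \infty} \frac{\log \abs{tA}}{\log t}.
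\]
By a \dfn{unit cube} we mean a set $k + [0,1)^n$ with $k \in \Z^n$,
and we write $\beta(A)$ for the number of unit cubes which meet $A$.
The \dfn{upper} and \dfn{lower Minkowski dimensions} of $A$ are
\[
\uboxdim A := \limsup_{t \to \infty} \frac{\log \beta(tA)}{\log t},
\qquad
\lboxdim A := \liminf_{t \to \infty} \frac{\log \beta(tA)}{\log t}.
\]
In \cite{Meckes} these are defined with $N(A,1/t)$ in place of
$\beta(tA)$, where $N(A,\eps)$ is the least number of closed
$\eps$-balls centered in $A$ which cover $A$.  This makes no
difference, since $N(A, \sqrt{n}/t) \le \beta(tA) \le 3^n N(A,1/t)$.


\section{Random hyperplanes}
\label{S:hyperplanes}

Let $\rho$ be the rotation-invariant measure on the unit sphere
$S^{n-1}$, normalized so that
\begin{equation} \label{E:rho}
  \int \abs{\inprod{x}{\theta}} \ d\rho(\theta) = \norm{x}
  \qquad \text{for all } x \in \R^n.
\end{equation}
Such a normalization exists because the left hand side is homogeneous
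and rotation-invariant in $x$.

\begin{lemma} \label{T:partition}
  Each finite set $F \subseteq \R^n$ has a random partition into cells
  such that:
  \begin{enumerate}
  \item \label{I:kernel} any $a, b \in F$ lie in the same cell with
    probability $e^{-\norm{a-b}}$;
  \item \label{I:count} if $S \subseteq F$ lies in a unit cube, then
    the expected number of cells which meet $S$ is at most $e^n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Fix $R > 0$ with $\abs{\inprod{a}{\theta}} \le R$ for all $a \in F$
  and $\theta \in S^{n-1}$.  Identify $(\theta,s) \in S^{n-1} \times
  [-R,R]$ with the half-space $\Set{x}{\inprod{x}{\theta} > s}$.  Give
  this set of half-spaces the measure $d\nu = d\rho(\theta)\, ds$, and
  let $\lambda$ be its total mass.  Say that a half-space \dfn{splits}
  a set $S \subseteq F$ if it contains some but not all points of $S$.
  The $\nu$-measure of the half-spaces which split $S$ is
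  \[
  W(S) := \int \Bigl( \max_{a \in S} \inprod{a}{\theta}
  - \min_{a \in S} \inprod{a}{\theta} \Bigr) \ d\rho(\theta).
  \]
  By \eqref{E:rho}, $W(\{a,b\}) = \norm{a-b}$.  If $S$ lies in a unit
  cube, then the integrand is at most $\sum_{i}
  \abs{\inprod{e_i}{\theta}}$, where $e_1, \dotsc, e_n$ is the
  standard basis, and so $W(S) \le \sum_i \norm{e_i} = n$.

  Now draw a Poisson number, with mean $\lambda$, of independent
  half-spaces with distribution $\nu/\lambda$.  Put two points of $F$
  in the same cell if they belong to exactly the same ones.  Let
  $m(S)$ be the number of the drawn half-spaces which split $S$.  Each
  does so with probability $W(S)/\lambda$, so for $z \ge 0$ (with $0^0
  = 1$),
  \[
  \E z^{m(S)}
  = \sum_{j=0}^\infty e^{-\lambda} \frac{\lambda^j}{j!}
  \left( 1 + (z-1) \frac{W(S)}{\lambda} \right)^j
  = e^{(z-1) W(S)}.
  \]
  Taking $z = 0$ and $S = \{a,b\}$ proves (\ref{I:kernel}).  Taking $z
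  = 2$ proves (\ref{I:count}), since $m$ half-spaces cut a set into at
  most $2^m$ pieces.
\end{proof}


\section{Dimensions}
\label{S:dimension}

We can now compare magnitude directly with box counting.  Put $C_n :=
\sum_{k \in \Z^n} e^{\sqrt{n} - \norm{k}}$, which is finite.

\begin{thm} \label{T:boxes}
  If $A \subseteq \R^n$ is compact, then
  \[
  C_n^{-1} \beta(A) \le \abs{A} \le e^n \beta(A).
  \]
\end{thm}

\begin{proof}
  Let $w \neq 0$ have finite support $F \subseteq A$.  Partition $F$
  as in Lemma \ref{T:partition}, and let $K$ be the number of cells.
  By part (\ref{I:kernel}) of the lemma, the Cauchy--Schwarz
  inequality, and Jensen's inequality,
  \begin{equation} \label{E:squares}
    Q(w) = \E \sum_{\text{cells } P} w(P)^2
    \ge \E \frac{w(A)^2}{K} \ge \frac{w(A)^2}{\E K}.
  \end{equation}
  Since $F$ is covered by $\beta(A)$ unit cubes, part (\ref{I:count})
  gives $\E K \le e^n \beta(A)$.  This proves the upper bound.

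  For the lower bound, choose a point $a_k \in A$ in each unit cube $k
  + [0,1)^n$ which meets $A$, and let $w$ be the indicator function of
  the set of chosen points.  Then $w(A) = \beta(A)$.  Since $\norm{a_k
    - a_l} \ge \norm{k-l} - \sqrt{n}$, we have $\sum_l e^{-\norm{a_k -
      a_l}} \le C_n$ for each $k$.  Thus $Q(w) \le C_n \beta(A)$, and
  so $\abs{A} \ge \beta(A)/C_n$.
\end{proof}

\begin{cor}[{Meckes \cite[Corollary 7.4]{Meckes}}] \label{T:dimension}
  Every compact set $A \subseteq \R^n$ satisfies
  \[
  \umagdim A = \uboxdim A \qquad \text{and} \qquad
  \lmagdim A = \lboxdim A.
  \]
  In particular, if either of the magnitude dimension and the
  Minkowski dimension of $A$ exists as a limit, then so does the
  other, and they are equal.
\end{cor}

\begin{proof}
  By Theorem \ref{T:boxes} applied to $tA$, the difference $\log
  \abs{tA} - \log \beta(tA)$ is bounded in $t$.  Divide by $\log t$
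  and let $t \to \infty$.
\end{proof}

Observe that with positive probability every cell is a single point:
for each pair of points of $F$, we may draw a half-space which splits
it.  The equality in \eqref{E:squares} therefore shows that $Q(w) > 0$
for $w \neq 0$, as promised in Section \ref{S:definitions}.


\section{Afterword: other norms and maximum diversity}
\label{S:afterword}

Rotation invariance was used only to produce a measure $\rho$
satisfying \eqref{E:rho}.  It is classical that a norm on $\R^n$ has
such a representation exactly when its kernel $e^{-\norm{a-b}}$ is
positive definite; see \cite[Section 1 and Proposition
2.2]{Meckes-HT}.  The $\ell_p$ norms for $1 \le p \le 2$ are examples.

\begin{prop} \label{T:norms}
  Give $\R^n$ any norm which satisfies \eqref{E:rho} for some finite
  measure $\rho$ on $S^{n-1}$.  Then Theorem \ref{T:boxes} holds with
  constants depending only on the norm, and Corollary
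  \ref{T:dimension} holds as stated.
\end{prop}

\begin{proof}
  Repeat the proofs with $\sum_i \norm{e_i}$ in place of both the
  bound $n$ on $W(S)$ and the bound $\sqrt{n}$ on the diameter of a
  unit cube.  Since all norms on $\R^n$ are equivalent, the series
  defining $C_n$ still converges and the Minkowski dimensions are
  unchanged.
\end{proof}

Some restriction on the ambient space is necessary.  Pendyala
\cite[Theorem 5.8]{Pendyala} has constructed a compact space of
negative type with Minkowski dimension zero and infinite magnitude
dimension.

We close with the \dfn{maximum diversity} of a compact metric space
$(A,d)$, which is
\[
\abs{A}_+ := \sup_\mu \left( \int \int e^{-d(a,b)} \ d\mu(a) \
  d\mu(b) \right)^{-1},
\]
where $\mu$ ranges over the Borel probability measures on $A$.  The
function $w$ used for the lower bound in Theorem \ref{T:boxes} is
nonnegative, so that argument in fact gives $\abs{A}_+ \ge
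\beta(A)/C_n$.  Hence
\[
\abs{A} \le e^n C_n \abs{A}_+
\]
for compact $A \subseteq \R^n$.  This is the comparison which
\cite[Corollary 6.2]{Meckes} draws from potential theory, now with an
explicit constant.

The remaining step of the original proof concerns arbitrary compact
metric spaces.  We did not need it, but it too can be shortened.  The
two estimates below are essentially those of \cite{Meckes}; the saving
comes from choosing the scale $t^{-\alpha}$ in the second one.  Here
$tA$ denotes $(A,td)$, and Minkowski dimensions are defined through
$N(A,1/t)$.

\begin{prop}[{Meckes \cite[Theorem 7.1]{Meckes}}] \label{T:diversity}
  For a compact metric space $A$, the upper and lower limits of $\log
  \abs{tA}_+ / \log t$ as $t \to \infty$ are $\uboxdim A$ and
  $\lboxdim A$, respectively.
\end{prop}

\begin{proof}
  Partition $A$ into at most $N(A,1/t)$ Borel sets $A_j$ of diameter
  at most $2/t$.  For any probability measure $\mu$,
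  \[
  \int \int e^{-td(a,b)} \ d\mu(a) \ d\mu(b)
  \ge e^{-2} \sum_j \mu(A_j)^2 \ge \frac{e^{-2}}{N(A,1/t)}.
  \]
  Thus $\abs{tA}_+ \le e^2 N(A,1/t)$, and each limit is at most the
  corresponding dimension.

  Now fix $0 < \alpha < 1$.  A maximal set of points at mutual
  distances greater than $t^{-\alpha}$ has at least $N(A,t^{-\alpha})$
  elements.  The uniform measure on such a set shows that
  $1/\abs{tA}_+ \le 1/N(A,t^{-\alpha}) + \exp(-t^{1-\alpha})$, whence
  \[
  \log \bigl( 2 \abs{tA}_+ \bigr)
  \ge \min \bigl\{ \log N(A,t^{-\alpha}),\ t^{1-\alpha} \bigr\}.
  \]
  Since $t^{1-\alpha}/\log t \to \infty$, each limit is at least
  $\alpha$ times the corresponding dimension, whether that is finite
  or not.  Let $\alpha \to 1$.
\end{proof}


\begin{thebibliography}{99}

\bibitem{AdHe} D.~R. Adams and L.~I. Hedberg.
\newblock \emph{Function Spaces and Potential Theory}.
\newblock Springer, Berlin, 1996.

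\bibitem{Mondrian} M.~Balog, B.~Lakshminarayanan, Z.~Ghahramani,
D.~M. Roy, and Y.~W. Teh.
\newblock The Mondrian kernel.
\newblock arXiv:1606.05241, 2016.

\bibitem{Leinster} T.~Leinster.
\newblock The magnitude of metric spaces.
\newblock \emph{Doc. Math.}, 18:857--905, 2013.

\bibitem{Leinster-book} T.~Leinster.
\newblock \emph{Entropy and Diversity: The Axiomatic Approach}.
\newblock Cambridge University Press, 2021.  arXiv:2012.02113.

\bibitem{LM} T.~Leinster and M.~W. Meckes.
\newblock The magnitude of a metric space: from category theory to
geometric measure theory.
\newblock In \emph{Measure Theory in Non-Smooth Spaces}.  De Gruyter,
2017.  arXiv:1606.00095.

\bibitem{LW} T.~Leinster and S.~Willerton.
\newblock On the asymptotic magnitude of subsets of Euclidean space.
\newblock \emph{Geom. Dedicata}, 164:287--310, 2013.

\bibitem{Meckes-PD} M.~W. Meckes.
\newblock Positive definite metric spaces.
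\newblock \emph{Positivity}, 17:733--757, 2013.

\bibitem{Meckes} M.~W. Meckes.
\newblock Magnitude, diversity, capacities, and dimensions of metric
spaces.
\newblock \emph{Potential Anal.}, 42:549--572, 2015.  arXiv:1308.5407.

\bibitem{Meckes-IV} M.~W. Meckes.
\newblock On the magnitude and intrinsic volumes of a convex body in
Euclidean space.
\newblock arXiv:1904.08923, 2019.

\bibitem{Meckes-HT} M.~W. Meckes.
\newblock Magnitude and Holmes--Thompson intrinsic volumes of convex
bodies.
\newblock arXiv:2206.02600, 2022.

\bibitem{OT} E.~O'Reilly and N.~Tran.
\newblock Stochastic geometry to generalize the Mondrian process.
\newblock arXiv:2002.00797, 2020.

\bibitem{Pendyala} V.~S. Pendyala.
\newblock Thirteen results in magnitude theory.
\newblock arXiv:2610.13958, 2026.

\bibitem{ScWe} R.~Schneider and W.~Weil.
\newblock \emph{Stochastic and Integral Geometry}.
\newblock Springer, Berlin, 2008.

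\bibitem{Switzer} P.~Switzer.
\newblock A random set process in the plane with a Markovian property.
\newblock \emph{Ann. Math. Statist.}, 36:1859--1863, 1965.

\end{thebibliography}

\end{document}
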